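\documentclass[12pt,reqno]{amsproc}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Con}{\mathbf{Con}}
\newcommand{\Bl}{\mathbf{Bl}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title{Primary Decompositions and Whitney's Condition (B)}
\author{Claude}
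\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of Helmer and Nanda's \emph{Conormal Spaces and Whitney Stratifications} asserts that a primary decomposition of $I_Y+I_{\Con(X)}$ detects every failure of Condition (B) along $Y$. We show that this assertion is false, so that it has no proof at full strength. There are two counterexamples, both checkable by hand: a surface in $\pp^3$ and an irreducible threefold in $\pp^4$. We then give a short, self-contained proof that the assertion becomes true if $I_Y$ is replaced by a sufficiently high power, or if Condition (B) is replaced by Condition (A).

\medskip
\noindent{\bf Mathematics Subject Classification:} 14B05, 32S15, 32S60.
\end{abstract}

\maketitle

\section*{Introduction}

To stratify a singular variety, one must repeatedly decide which points to delete from a candidate stratum. Whitney proved that a proper subvariety always suffices \cite{whitney}, but an algorithm needs equations for it. Helmer and Nanda proposed to obtain these equations from a single primary decomposition \cite{HN,HNcor}. We set out to simplify the proof of their criterion, and found that the criterion itself must be changed.

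\subsection*{Whitney's Condition (B)}
Let $M$ and $M'$ be disjoint submanifolds of $\CC^n$, and let $p\in M'$. Consider sequences $x_i\in M$ and $y_i\in M'$ tending to $p$, for which the tangent spaces $T_{x_i}M$ have a limit $T$ and the secant directions $\CC(x_i-y_i)$ have a limit $\ell$. The pair $(M,M')$ satisfies {\bf Condition (B)} at $p$ if we always have $\ell\subset T$, and the weaker {\bf Condition (A)} if we always have $T_pM'\subset T$. A holomorphic change of coordinates acts on all these limits by its derivative at $p$. Both conditions therefore make sense in $\pp^n$, and may be checked in any chart.

\subsection*{Conormal Spaces}
Throughout, $X\subset\pp^n$ is a pure dimensional complex projective variety and $Y$ is a nonempty irreducible subvariety of $X_\sing$. The {\bf conormal space} $\Con(X)\subset\pp^n\times(\pp^n)^*$ is the closure of the set of pairs $(x,H)$ in which $x\in X_\reg$ and $H$ is a hyperplane tangent to $X$ at $x$. We write $\kappa:\Con(X)\to X$ for the projection.

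For each $k\geq1$, take an irredundant primary decomposition
\[
J_k:=I_Y^k+I_{\Con(X)}=Q_1\cap\dots\cap Q_s
\]
in the coordinate ring of $\pp^n\times(\pp^n)^*$, and set
\[
A_k:=Y_\sing\;\cup\bigcup_{\dim\kappa(\bV(Q_i))<\dim Y}\kappa(\bV(Q_i)).
\]
This proper subvariety of $Y$ depends only on the associated primes of $J_k$, and a redundant decomposition could only enlarge it. The main theorem of Helmer and Nanda \cite[Theorem 3.1]{HN}, which allows any primary decomposition of $J_1$, is thus equivalent to the following statement.

\begin{claim*}
The pair $(X_\reg,Y-A_1)$ satisfies Condition (B).
\end{claim*}

\subsection*{This Paper}
We do not prove the Claim, because it is false.

\begin{theorem*}
Let $X\subset\pp^3$ be the closure of the surface
\[
z\,\big(z-(1+2t)^2u^2\big)\big(z-(1-2t)^2u^2\big)\big(z-(u+u^2+t^2)^2\big)=0,
\]
and let $Y$ be the closure of the line $u=z=0$. The origin lies in $Y-A_1$, and Condition (B) fails there. The Claim also fails for an irreducible hypersurface in $\pp^4$.
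\end{theorem*}

The first three sheets of this surface make the scheme $\kappa^{-1}(Y)$ into a triple line. The fourth sheet violates Condition (B), but its contribution to $\kappa^{-1}(Y)$ is absorbed by the triple line and creates no embedded point.

In place of the Claim we prove the following result, under the same hypotheses on $X$ and $Y$.

\begin{theorem*}
The pair $(X_\reg,Y-A_k)$ satisfies Condition (B) for all sufficiently large $k$. The pair $(X_\reg,Y-A_1)$ satisfies Condition (A).
\end{theorem*}

The proof comes down to reading off the coefficients of one differential form. It uses neither Whitney's existence theorem nor the integral closure criterion of L\^e and Teissier, which are the two main inputs of \cite{HN}. We need only normalization, generic smoothness, and basic properties of blowups and associated primes.

\subsection*{Related Work}
The Claim was introduced in \cite{HNcor} to replace an earlier, incorrect criterion. Dai, Li, Yang and Zhi \cite{DLYZ} showed that the earlier algorithm does produce Condition (A), and our assertion about Condition (A) is a variant of their result. The Claim has since been used in \cite{HLN,HM}, and we know of no previous counterexample. Our second example exploits a known feature of the hyperbolic singularities $T_{p,q,r}$: some of them admit deformations which preserve the Tjurina number but not the Milnor number. See Martin and S\"u\ss{} \cite{MS} for the modular deformations of these singularities.

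The geometry behind the corrected statement is classical. The relation between Whitney's conditions and the exceptional divisor of a blowup goes back to Hironaka \cite{hironaka}. Its conormal form is due to Teissier \cite{teissier}, Henry and Merle \cite{HeMe}, and L\^e and Teissier \cite{LT}; see \cite{FT} for an exposition. The device of differentiating at a general point of a normalized exceptional divisor also comes from this literature. The passage from that divisor to high powers of an ideal is standard in the theory of asymptotic primes \cite{mcadam}. Our contribution on the positive side is only to assemble these ideas into a short direct proof.

\subsection*{Outline}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:counter} contains the counterexamples and locates the faulty step in \cite{HN}. Section \ref{sec:correct}, which is independent of Section \ref{sec:counter}, proves the corrected statement.

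\section{Conormal Spaces and Their Blowups}\label{sec:prelim}

Associated primes are compatible with localization and dehomogenization. Hence the nonempty varieties $\bV(Q_i)$ above are exactly the irreducible and embedded components of the subscheme of $\Con(X)$ defined by $I_Y^k$, and they can be computed on affine open subsets of $\Con(X)$. Each has a closed irreducible image in $Y$, which either equals $Y$ or has smaller dimension.

\begin{proposition}\label{prop:free}
Let $Y'=\operatorname{Spec}B$ be a nonempty affine open subset of $Y_\reg$. If the scheme $\kappa^{-1}(Y')$ is affine and its coordinate ring is a free $B$-module, then $A_1\cap Y'=\varnothing$.
\end{proposition}
\begin{proof}
An associated prime of this ring consists of zerodivisors, so it meets the domain $B$ only in $0$. Thus every $\bV(Q_i)$ which meets $\kappa^{-1}(Y')$ dominates $Y$.
\end{proof}

Let $\pi:\Bl\to\Con(X)$ be the blowup along the scheme $\kappa^{-1}(Y)$, and let $E$ be its exceptional divisor. The points over $X_\reg$ are dense in $\Con(X)$ and avoid the centre. They are therefore dense in $\Bl$ as well, and $\pi(E)=\kappa^{-1}(Y)$ as sets.

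\begin{definition}
An irreducible component $D$ of $E$ is {\bf dominant} if $\kappa\pi(D)=Y$. We write $A_\infty\subsetneq Y$ for the union of $Y_\sing$ with the images $\kappa\pi(D)$ of the components which are not dominant.
\end{definition}

Every point of $Y_\reg$ has a neighbourhood $U\subset\pp^n$ with holomorphic coordinates $(t,z)\in\CC^d\times\CC^{n-d}$ in which $Y\cap U=\set{z=0}$. We call this an {\bf adapted chart}. A hyperplane through a point of $U$ corresponds to the kernel of a nonzero covector $\eta\cdot dt+\zeta\cdot dz$ at that point. The entries of $z$ generate the ideal of $Y$, so the part of $\Bl$ over $U$ is the closure in $U\times\pp^{n-1}\times\pp^{n-d-1}$ of
\begin{equation}\label{eq:blowup}
\set{\big(x,[\eta:\zeta],[v]\big)\;\middle|\; x\in X_\reg\cap U,\ \ (\eta,\zeta)\text{ annihilates }T_xX,\ \ v=z(x)}.
\end{equation}

\section{Two Counterexamples}\label{sec:counter}

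In both examples we work in an affine chart of $\pp^n$. The line $Y$ is the closure of the $t$-axis, and Condition (B) fails at the origin.

\subsection{A Surface}
Use coordinates $(t,u,z)$ on $\CC^3$, put $w=u+u^2+t^2$, and let
\[
f_0=0,\qquad f_1=(1+2t)^2u^2,\qquad f_2=(1-2t)^2u^2,\qquad f_3=w^2.
\]
Let $X\subset\pp^3$ be the closure of the union of the four graphs $z=f_i(t,u)$. The first three graphs contain the $t$-axis, so $Y$ is an irreducible component of $X_\sing$.

\begin{theorem}\label{thm:surface}
The origin lies in $Y-A_1$, and $(X_\reg,Y-A_1)$ violates Condition (B) there.
\end{theorem}
\begin{proof}
For $s\neq0$, the point $x_s=(s,0,s^4)$ lies on the last graph and on no other, so it belongs to $X_\reg$. Its tangent plane $dz=2s^2\,du+4s^3\,dt$ tends to the plane $dz=0$ as $s\to0$. The secant joining $x_s$ to $(s,0,0)\in Y$ is always parallel to the $z$-axis. Thus Condition (B) fails at the origin, and it remains to show that the origin is not in the finite set $A_1$.

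We work over the open set $4t^2\neq1$, and put
\[
B=\CC[t,(1-4t^2)^{-1}],\qquad S=B[u,z,\alpha,\beta].
\]
Here $(\alpha,\beta)$ represents the plane $dz=\alpha\,du+\beta\,dt$. Every tangent plane to a graph has this form. The conormal space of the $i$-th graph is defined by the kernel $P_i$ of the $B[u]$-algebra map
\[
\rho_i:S\to B[u],\qquad (z,\alpha,\beta)\mapsto(f_i,\partial_uf_i,\partial_tf_i).
\]
Write $P=P_0\cap P_1\cap P_2$. Then $\Con(X)$ has ideal $P\cap P_3$, and $\kappa^{-1}(Y)$ has ideal $J=(P\cap P_3)+\ip{u,z}$. By Proposition \ref{prop:free}, it suffices to show that $S/J$ is free over $B$.

We first show that the last graph has no effect on $J$, that is,
\begin{equation}\label{eq:invisible}
J=P+\ip{u,z}.
\end{equation}
The polynomials $f_0,f_1,f_2$ are homogeneous of degree two in $u$, so $h=2z-u\alpha$ lies in $P\cap\ip{u,z}$. Its value on the last graph is
\[
\rho_3(h)=2w^2-2uw(1+2u)=-2\,g_0g_1g_2,\quad\text{where }(g_0,g_1,g_2)=(w,\,u-t,\,u+t).
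\]
Since $w-(1\pm2t)u=(u\mp t)^2$, the difference $f_3-f_i$ is divisible by $g_i^2$ for $i=0,1,2$. Hence $\rho_3\equiv\rho_i$ modulo $g_i$. Now take any $F\in P$. Then $\rho_3(F)$ is divisible by each $g_i$, and these have no common factors pairwise in the factorial ring $B[u]$. So $\rho_3(F)=G\rho_3(h)$ for some $G\in B[u]$. It follows that $F-Gh\in P\cap P_3$, whence $F\in J$. This proves \eqref{eq:invisible}.

Next, $(\rho_0,\rho_1,\rho_2)$ identifies $S/P$ with the $B[u]$-subalgebra of $B[u]^3$ generated by
\[
z=u^2\lambda,\qquad\alpha=2u\lambda,\qquad\beta=u^2\lambda',
\]
where $\lambda=\big(0,(1+2t)^2,(1-2t)^2\big)$ and $\lambda'=\big(0,4(1+2t),-4(1-2t)\big)$. The vectors $(1,1,1),\lambda,\lambda'$ have determinant $-8(1-4t^2)$, so they form a basis of $B^3$. The $B[u]$-module $M$ spanned by $1,\alpha,\beta$ is therefore free of rank three, and it contains $u^2B[u]^3$. In particular it contains $z,\alpha^2,\alpha\beta$ and $\beta^2$, so $M=S/P$. Finally, $z=u\alpha/2$ lies in $uM$, and \eqref{eq:invisible} gives
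\[
S/J=M/uM\simeq B^3. \qedhere
\]
\end{proof}

\begin{remark}
This example locates the gap in the proof of \cite[Theorem 3.1]{HN}. That proof finds a subvariety $C\subsetneq Y$ off which Condition (B) holds, and notes that $J_1$ has the same primary components over $Y-C$ as over $Y-A_1$. Its last step needs the same to be true of the \emph{integral closure} of $J_1$, and this does not follow.

Indeed, consider the function $\beta$ on $\Con(X)$. It is integral over $\ip{u,z}$ wherever $t\neq0$, because the last graph misses $Y$ there and $\prod_{i=0}^2(\beta-\lambda_i'u^2)$ vanishes on the other three. It is not integral over $\ip{u,z}$ at the origin, because along the arc $x_s$ we have $\beta=4s^3$ and $\ip{u,z}=\ip{s^4}$. So the integral closure has an associated prime over the origin, although the ideal itself has none.
\end{remark}

\begin{remark}
The subroutine {\bf Decompose} of \cite[Section 4.2]{HN} eliminates the dual variables from every $Q_i$, even those with $\bV(Q_i)=\varnothing$. This does not recover the origin. To see why, keep the dual variables homogeneous. The degree $j$ part of the quotient by $J_1$ is then
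\[
S_{\leq j}\big/\big((P\cap P_3\cap S_{\leq j})+uS_{\leq j}+zS_{\leq j}\big),
\]
where $S_{\leq j}$ consists of the polynomials of degree at most $j$ in $\alpha,\beta$. For $j=0$ this is $B$. For $j\geq1$ the proof above identifies it with $M/uM$, since $h,1,\alpha,\beta\in S_{\leq1}$. The whole graded ring is therefore free over $B$.

The origin is, however, a singular point of $X_\sing$, so another step of the recursive algorithm in \cite{HN} removes it. We do not decide whether that full algorithm can return an incorrect stratification.
\end{remark}

\subsection{An Irreducible Threefold}
The Claim is not rescued by requiring $X$ to be irreducible. Consider the polynomial
\[
g=\tfrac14u^4+\tfrac12u^2v^2+\tfrac14tv^4+\tfrac15v^5,
\]
whose partial derivatives in $u$ and $v$ are $g_u=u^3+uv^2$ and $g_v=u^2v+tv^3+v^4$. Define $\phi:\CC^3\to\CC^4$ by
\[
\phi(t,u,v)=(t,a,b,c):=(t,\;g_u,\;g_v,\;ug_u+vg_v-g).
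\]
Give $u$ and $v$ the weights $5$ and $4$. The relations $u^3=a-uv^2$ and $v^4=b-u^2v-tv^3$ lower the weight in $u,v$, so the monomials $u^iv^j$ with $i<3$ and $j<4$ span $\CC[t,u,v]$ over $\CC[t,a,b]$. Hence $\phi$ is finite, and its image is a closed irreducible hypersurface containing the $t$-axis. Let $X\subset\pp^4$ be its projective closure.

\begin{theorem}\label{thm:threefold}
The line $Y$ is contained in $X_\sing$. The origin lies in $Y-A_1$, and $(X_\reg,Y-A_1)$ violates Condition (B) there.
\end{theorem}
\begin{proof}
Let $\Omega\subset\CC^3$ be the dense open set on which $\phi$ is an immersion with values in $X_\reg$. Differentiating the formula for $c$ shows that, for $(t,u,v)\in\Omega$, the tangent hyperplane at $\phi(t,u,v)$ is the kernel of
\[
\theta=dc-u\,da-v\,db+\tfrac14v^4\,dt.
\]
The map $(\phi,[\theta]):\CC^3\to\CC^4\times\pp^3$ is proper because $\phi$ is. It is an embedding because $t,u,v$ can be read off from the affine coordinates of the image. It therefore identifies $\CC^3$ with the part of $\Con(X)$ over $\CC^4$, and $\phi$ with $\kappa$. For a hypersurface, $\kappa$ is an isomorphism over $X_\reg$. Since $d\phi$ has rank one along $u=v=0$, we conclude that $Y\subset X_\sing$.

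The identity $ug_u+vg_v-4g=v^5/5$ shows that $\kappa^{-1}(Y)$ has ideal
\[
J=\ip{a,b,c}=\ip{g_u,g_v,g}=\ip{g_u,g_v,v^5}.
\]
We work over $B=\CC[t,(1-t)^{-1}]$ and use the identities
\begin{align*}
v\cdot g_u-u\cdot g_v&=(1-t-v)\cdot uv^3,\\
v^2\cdot g_v-u\cdot uv^3&=(t+v)\cdot v^5,\\
v^2\cdot uv^3-u\cdot v^5&=0.
\end{align*}
As $v$ is nilpotent modulo $J$, the first identity gives $uv^3\in J$. For the lexicographic order with $u>v$, the generators $g_u,g_v,uv^3,v^5$ are monic with leading monomials $u^3,u^2v,uv^3,v^5$. The syzygies of these monomials are generated by those of consecutive pairs, so the three identities verify Buchberger's criterion. Hence $B[u,v]/J$ is free over $B$, with basis
\[
1,\ v,\ v^2,\ v^3,\ v^4,\ u,\ uv,\ uv^2,\ u^2.
\]
By Proposition \ref{prop:free}, the origin is not in $A_1$.

Finally, $\phi(s,0,-s)=(s,0,0,-s^5/20)$. For $s\neq0$, the secant from this point to $(s,0,0,0)\in Y$ is parallel to the $c$-axis. Take nonzero $s_i\to0$. Since $\Omega$ is dense, we may choose $q_i\in\Omega$ so close to $(s_i,0,-s_i)$ that $q_i\to0$ and the secants from $\phi(q_i)$ to $(s_i,0,0,0)$ converge to the $c$-axis. The tangent hyperplanes at $\phi(q_i)$ converge to $dc=0$, so Condition (B) fails.
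\end{proof}

In this example $J$ measures the Tjurina number of the plane curve $g=0$ at $u=v=0$, which is $9$ for all small $t$. It misses the jump of the Milnor number from $9$ to $10$ at $t=0$. The arc $(s,0,-s)$ follows the critical point of $g$ responsible for that jump.

\section{A Corrected Criterion for Condition (B)}\label{sec:correct}

We return to arbitrary $X$ and $Y$. All of the geometry is contained in one computation, which uses the notation of \eqref{eq:blowup}.

\begin{lemma}\label{lem:key}
Let $D$ be a dominant component of $E$. Every point $(p,[\eta:\zeta],[v])$ of $D$ lying over an adapted chart satisfies $\eta=0$ and $\zeta\cdot v=0$.
\end{lemma}
\begin{proof}
Let $\nu:N\to\Bl$ be the normalization, and choose an irreducible component $D'$ of the divisor $\nu^{-1}(E)$ with $\nu(D')=D$. Both equations are closed conditions, so it suffices to prove them at general points of $D'$ lying over the chart. At such a point $N$ is smooth, because a normal variety is smooth in codimension one. Moreover $D'$ is smooth there, no other component of $\nu^{-1}(E)$ passes through the point, and the surjection $D'\to Y$ is a submersion by generic smoothness.

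The functions $t_1,\dots,t_d$ therefore extend to local coordinates $(t,w,s)$ on $N$ in which $D'=\set{s=0}$. The entries of $z$ generate a principal ideal with zero set $D'$. Thus $z=s^mv$, where $m\geq1$ and $v$ is a nowhere vanishing holomorphic vector representing $[v]$. Choose a holomorphic representative $(\eta,\zeta)$ as well.

The form $\eta\cdot dt+\zeta\cdot dz$ vanishes on the dense open part of $N$ lying over $X_\reg$, since $(\eta,\zeta)$ annihilates the tangent spaces of $X_\reg$. So it vanishes identically:
\[
\eta\cdot dt+s^m\,\zeta\cdot dv+ms^{m-1}(\zeta\cdot v)\,ds=0.
\]
The coefficients of $dt_j$ and $ds$ give
\[
\eta_j=-s^m\,\zeta\cdot\frac{\partial v}{\partial t_j}
\qquad\text{and}\qquad
\zeta\cdot v=-\frac{s}{m}\,\zeta\cdot\frac{\partial v}{\partial s}.
\]
Both right-hand sides vanish when $s=0$.
\end{proof}

The ideal $J_1$ can miss a component of $E$, but $J_k$ cannot once $k$ is large.

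\begin{lemma}\label{lem:powers}
We have $A_\infty\subset A_k$ for all sufficiently large $k$.
\end{lemma}
\begin{proof}
Let $D$ be one of the finitely many irreducible components of $E$. It suffices to show that $\pi(D)$ occurs among the varieties $\bV(Q_i)$ of $J_k$ for all large $k$. Choose an affine open set $\operatorname{Spec}O\subset\Con(X)$ which meets $\pi(D)$, and let $I\subset O$ be the ideal of the scheme $\kappa^{-1}(Y)$. Over this open set we have
\[
E=\operatorname{Proj}G,\qquad\text{where } G=\bigoplus_{j\geq0}I^j/I^{j+1}.
\]
The component $D$ corresponds to a minimal prime $\mathfrak P$ of $G$ which omits some element $b$ of degree one. The ideal $\mathfrak p\subset O$ of $\pi(D)$ is the preimage of $\mathfrak P$.

Being minimal, $\mathfrak P$ is the annihilator of a homogeneous element $a$, say of degree $e$. Since $b\notin\mathfrak P$, it is also the annihilator of $ab^j$ for every $j\geq0$. So for each $k>e$, the prime $\mathfrak p$ is the annihilator in $O$ of
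\[
ab^{k-1-e}\in I^{k-1}/I^k\subset O/I^k.
\]
Thus $\mathfrak p$ is an associated prime of $I^k$, as required.
\end{proof}

\begin{theorem}\label{thm:correct}
Let $X\subset\pp^n$ be projective and pure dimensional, and let $Y\subset X_\sing$ be a nonempty irreducible subvariety. Then:
\begin{enumerate}
\item the pair $(X_\reg,Y-A_\infty)$ satisfies Condition (B);
\item the pair $(X_\reg,Y-A_k)$ satisfies Condition (B) for all sufficiently large $k$;
\item the pair $(X_\reg,Y-A_1)$ satisfies Condition (A).
\end{enumerate}
\end{theorem}
\begin{proof}
Fix $p\in Y_\reg$ and an adapted chart around it. Let $x_i\in X_\reg$ tend to $p$ with $T_{x_i}X\to T$. After passing to a subsequence, we may assume that $[z(x_i)]$ converges to some $[v]$. Let $(\eta,\zeta)$ be any nonzero covector annihilating $T$. It is a limit of covectors annihilating $T_{x_i}X$, so by \eqref{eq:blowup} the point $q=(p,[\eta:\zeta],[v])$ lies in $E$.

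Suppose that $p\notin A_\infty$. Any component of $E$ through $q$ is then dominant, so Lemma \ref{lem:key} gives $\eta=0$ and $\zeta\cdot v=0$. As the covector was arbitrary, $T$ contains $\CC^d\times\CC v$. For any $y_i\in Y$ tending to $p$, the vector $x_i-y_i$ lies in $\CC^d\times\CC z(x_i)$. Every limiting secant therefore lies in $\CC^d\times\CC v\subset T$. This proves (1), and (2) follows by Lemma \ref{lem:powers}.

Suppose instead that $p\notin A_1$. Let $W$ be an irreducible component of $\kappa^{-1}(Y)$ through $(p,[\eta:\zeta])$. It is one of the varieties $\bV(Q_i)$ of $J_1$, so $\kappa(W)=Y$. Since $\pi(E)=\kappa^{-1}(Y)$, we have $W=\pi(D)$ for some component $D$ of $E$, and this $D$ is dominant. Lemma \ref{lem:key}, applied to a point of $D$ over $(p,[\eta:\zeta])$, gives $\eta=0$. Hence $T$ contains $\CC^d\times0=T_pY$, which proves (3).
\end{proof}

If $X$ is a curve, then $Y$ is a point and $A_\infty$ is empty, so the Claim holds. The surface of Theorem \ref{thm:surface} is thus a counterexample of the least possible dimension.

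\begin{remark}
The threshold for $k$ in (2) depends on $X$ and $Y$, and we give no a priori bound for it. None is needed for computation, since $A_\infty$ can be found directly. Work over an affine chart of $\pp^n$ with coordinates $x$ and dual variables $\xi$, and let $f_1,\dots,f_r$ generate $I_Y$. Then $E$ is defined by the ideal
\[
I_Y+\Big(\big(I_{\Con(X)}+\ip{v_1-sf_1,\dots,v_r-sf_r}\big)\cap\CC[x,\xi,v]\Big).
\]
The components $D$ correspond to those minimal primes of this ideal which contain neither all the $\xi_i$ nor all the $v_j$. Intersecting these primes with $\CC[x]$ gives the ideals of the images $\kappa\pi(D)$. The procedure uses $r+1$ extra variables, but it requires no embedded primes and no integral closures.
\end{remark}

\end{document}
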